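\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Short Proofs for the Price of Anarchy with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decentralized cost-sharing protocol has to set its charges without knowing who will use the network. Gkatzelis, Kollias, Sgouritsa, and Tan showed that a prediction of the demand can make up for this, and they bounded the price of anarchy in terms of the prediction error for series-parallel games and for multicast games.

We give short, self-contained proofs of both bounds. For series-parallel games, the bound $\min\{4(\delta+1),4n\}$ follows from one exchange property of paths and a count made on each edge separately. The bound for a correct prediction also drops from $4$ to $2$. For multicast games, truncating the metric turns outliers into ordinary distance errors, after which one tour of a spanning tree suffices.
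\end{abstract}

\section{Introduction}
In a network cost-sharing game, each of $n$ players selects a path, each edge incurs a cost that depends on its load, and a protocol divides this cost among the users of the edge. The protocol is judged by its \emph{price of anarchy} (PoA), the worst ratio between the cost of an equilibrium and the optimal cost. A \emph{resource-aware} protocol knows the network and its cost functions, but on each edge it sees only the players who use that edge. Such protocols cannot achieve a constant PoA in general \citep{CS16,CGS17}.

\citet{GKST22}, henceforth GKST, gave the protocol a prediction of the demand. Their mechanisms have constant PoA if the prediction is right (\emph{consistency}), and they match the best known asymptotic bounds however wrong it is (\emph{robustness}). The mechanisms are easy to describe, but their analysis takes more work. For series-parallel networks it uses four inductions over the decomposition of the network, a further recursion to define penalties, and several arguments about the first component in which a load is too high or too low. This leads to the following question.

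\begin{center}
\emph{Is there one property of the network from which all of these steps follow?}
\end{center}

\subsection{Our Results}
We answer this question affirmatively, and we also shorten the multicast analysis. Our proofs assume only textbook facts about flows and spanning trees.

\medskip
\textbf{Series-Parallel Games with General Costs (Section~\ref{sec:sp}).}
Given a prediction $\hat n$ of the number of players, with error $\delta=|n-\hat n|$, we prove the bound $\min\{4(\delta+1),4n\}$ of GKST's Theorem~5. The proof applies to their mechanism and to a variant with simpler parameters, whose consistency is $2$.

We induct on the network only once, to show that every nonzero flow contains a path that covers all the edges the flow shares with a given path (Lemma~\ref{lem:exchange}). This lets us split a benchmark flow into one deviation per player. We then add up the equilibrium conditions and look at one edge at a time. The terms of the players who already use the edge telescope, and at most $\delta$ other terms remain. This count replaces GKST's key component-by-component estimate (their Lemma~8). The same exchange property does the work of their Lemmas~1, 6, and~7.

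\medskip
\textbf{Multicast Games with Constant Costs (Section~\ref{sec:mc}).}
Given predicted terminals with distance error $D$ and $\delta$ outliers, we prove that GKST's mechanism has PoA at most
\[
\min\Big\{4+\frac{6D}{\OPT}+\log_2\max\{\delta,1\},\ \log_2(n+1)\Big\}.
\]
This is their Theorem~10.\footnote{GKST write $\log\delta$ and $\log n$, which need a convention at $\delta=0$ and $n=1$. We read $\log 0$ as $0$, and $n+1$ counts the dummy player that they place at the source.} The original proof cuts the predicted spanning tree into a forest and treats three kinds of players separately. We cap all distances at a suitable value and treat all players in one calculation.

\subsection{Related Work}
The design of both mechanisms is due to GKST: thresholds with penalties in the first case, and a depth-first order of the predictions in the second. We know of no other proof of their theorems. Later work on demand predictions \citep{CCSV25,CCSV26} studies coordination mechanisms for congestion games, which is a different model.

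Several of our ingredients have precedents. Combining optimal solutions whose costs double is the method of \citet{GPS21} for parallel links, which GKST extended to series-parallel networks. We run the doubling downward from the prediction. \citet{CGLS20} used vertex potentials to give all paths of an acyclic network the same weight, and we obtain our penalties in that way. Summing one deviation per player is the pattern of a smoothness argument \citep{R15}.

That series-parallel flows can be augmented without rerouting is classical \citep{BBT85,H88}. Lemma~\ref{lem:exchange} is an elementary fact of the same kind, and our contribution lies in how it is used. \citet{FR15} used a statement like Corollary~\ref{cor:align}(b) to bound the PoA of capacitated games by $n$. \citet{FG14} selected an optimal profile tailored to a given equilibrium, which is the closest precedent we know for the decomposition in that corollary.

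For multicast games, the error measure is GKST's generalization of the one in \citet{APT22}, and the calculation that we carry out in the truncated metric is GKST's warm-up calculation for predictions without outliers. Lemma~\ref{lem:top} is a form of the logarithmic bound for the greedy Steiner tree algorithm \citep{IW91}. We prove it by the tour argument of \citet{RSL77}, keeping track of the constants.

\section{Preliminaries}
Let $G=(V,E)$ be an undirected graph with a source $s$. Each edge has a non-decreasing cost function $c_e:\mathbb N\to\mathbb R_{\ge0}$ with $c_e(0)=0$. Each of $n\ge1$ players chooses a simple path $p_i$ from $s$ to her terminal $t_i$. We identify a path with its edge set and with its $0/1$ load vector. A load vector $x$ costs $c(x)=\sum_e c_e(x_e)$. Inequalities and maxima of vectors are taken edge by edge.

\medskip
\textbf{Ordered Protocol.}
An ordered protocol fixes a priority order and cost functions $\hat c_e\ge c_e$ with $\hat c_e(0)=0$. Number the participating players $1,\dots,n$ by priority, and write
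\[
x^i=p_1+\dots+p_i,\qquad \Delta_e(\ell)=\hat c_e(\ell+1)-\hat c_e(\ell).
\]
The \emph{price} of edge $e$ for player $i$ is $\Delta_e(x^{i-1}_e)$, and she pays $\xi_i=\sum_{e\in p_i}\Delta_e(x^{i-1}_e)$. Each edge can compute these charges from its own set of users, so the protocol is resource-aware.

\medskip
\textbf{Pure Nash Equilibrium (PNE).}
A profile is a PNE if every $p_i$ is a cheapest path at the prices faced by player $i$. These prices depend only on earlier players, so choosing cheapest paths in priority order produces a PNE. Every ordered protocol is therefore \emph{stable}.

\medskip
\textbf{Price of Anarchy (PoA).}
The cost of a profile is $\sum_i\xi_i$, which includes any overcharging. The PoA is at most $\alpha$ if every PNE costs at most $\alpha$ times the optimum under the original functions $c_e$.

\section{Series-Parallel Games with General Cost Functions}\label{sec:sp}
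A series-parallel network is either a single edge from $s$ to $t$ or a composition of two smaller such networks. A \emph{series} composition identifies the sink of one with the source of the other. A \emph{parallel} composition identifies the two sources and the two sinks. In this section all players have terminal $t$, and ``path'' means a simple $s$--$t$ path.

A \emph{flow of value $k$} is a sum of $k$ paths. We write $\OPT(k)$ for the least cost of such a flow, which is non-decreasing in $k$. The construction of the network orients it acyclically, and every path follows this orientation. Hence, by flow decomposition, if $x\le y$ are flows of values $k$ and $m$, then $y-x$ is a flow of value $m-k$. In particular, $y_e-x_e\le m-k$ on every edge.

\subsection{Aligning a Flow with the Players' Paths}

\begin{lemma}\label{lem:exchange}
For every path $p$ and nonzero flow $r$, there is a path $q\le r$ that contains every edge of $p$ used by $r$.
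\end{lemma}
\begin{proof}
We use induction on the network. A single edge is trivial. In a series composition, apply the claim to both parts and concatenate. In a parallel composition, if $r$ uses the part containing $p$, apply the claim to that part. Otherwise $r$ uses no edge of $p$, and any path of $r$ will do.
\end{proof}

\begin{corollary}\label{cor:align}
Let $p_1,\dots,p_m$ be any paths, let $x^j=p_1+\dots+p_j$, and let $a$ be a flow of value $m$. Then $a$ is a sum of paths $q_1,\dots,q_m$ such that
\begin{enumerate}
\item[(a)] $p_i\cap q_j\subseteq q_i$ whenever $i\le j$;
\item[(b)] $x^{j-1}_e<a_e$ whenever $e\in q_j$;
\item[(c)] $x^j+q_{j+1}+\dots+q_m\le\max\{x^j,a\}$ for $0\le j\le m$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $i=1,\dots,m$, obtain $q_i$ from Lemma~\ref{lem:exchange} with $p=p_i$ and $r=a-q_1-\dots-q_{i-1}$. Since $q_j\le r$ for all $j\ge i$, we get (a). If $e\in q_j$, then (a) gives $x^{j-1}_e\le(q_1+\dots+q_{j-1})_e<a_e$, which is (b). Likewise, if $e$ lies on one of $q_{j+1},\dots,q_m$, then $x^j_e\le(q_1+\dots+q_j)_e$, so the left side of (c) is at most $a_e$ on $e$. On any other edge it equals $x^j_e$.
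\end{proof}

One consequence is that flows can be extended cheaply. For every flow $x$ of value $j\le m$,
\begin{equation}\label{eq:extend}
\text{there is a flow $y\ge x$ of value $m$ with } c(y)\le c(x)+\OPT(m).
\end{equation}
Indeed, let $p_1,\dots,p_j$ be the paths of $x$, choose the other $p_i$ arbitrarily, and let $a$ be optimal. The left side of (c) is then such a flow, because $c(\max\{x,a\})\le c(x)+c(a)$.

\subsection{Thresholds and Penalties}
The mechanism charges true marginal costs on edge $e$ up to a threshold $u_e$, and at least a penalty $w_e$ for each further user. The next two lemmas supply these parameters.

\begin{lemma}\label{lem:thresholds}
For every $k\ge0$ there is a flow $u$ of value $k$ with $c(u)\le2\OPT(k)$ such that, for every $n\le k$, some flow $a\le u$ of value $n$ has $c(a)\le4\OPT(n)$.
\end{lemma}
\begin{proof}
For $k=0$ take $u=0$. Otherwise, let $m$ be the largest integer with $0\le m<k$ and $\OPT(m)\le\OPT(k)/2$. Take the flow $u'$ given by induction for $m$, and use \eqref{eq:extend} to extend it to a flow $u$ of value $k$. Then $c(u)\le2\OPT(m)+\OPT(k)\le2\OPT(k)$. For $n\le m$, a suitable $a$ lies inside $u'$. For $m<n\le k$ we have $\OPT(k)\le2\OPT(n)$, so any $n$ of the $k$ paths of $u$ will do.
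\end{proof}

\begin{lemma}\label{lem:penalties}
For every flow $u$ and every $\eps>0$ there are penalties $w_e$ such that
\begin{enumerate}
\item[(P1)] $w_e>c_e(u_e)$ for every edge $e$;
\item[(P2)] all paths have the same total penalty $W$, and $W\le c(u)+\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give edge $e$ the length $c_e(u_e)+\eps/|E|$, and let $\phi(v)$ be the greatest length of a directed route from $s$ to $v$. For $e$ directed from $v$ to $v'$, put $w_e=\phi(v')-\phi(v)$. This is at least the length of $e$. Along any path the penalties telescope to $\phi(t)\le c(u)+\eps$.
\end{proof}

\subsection{Cost-Sharing Mechanism with a Predicted Number of Players}

\paragraph{Cost-Sharing Mechanism.}
Let $u$ be a flow of value $\hat n$, and let $w$ satisfy (P1) and (P2) for some $\eps>0$. Following GKST, use the ordered protocol with any fixed order and
\[
\hat c_e(\ell)=
\begin{cases}
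c_e(\ell)&\text{if }\ell\le u_e,\\
\max\{\hat c_e(\ell-1)+w_e,\ c_e(\ell)\}&\text{if }\ell>u_e.
\end{cases}
\]
By (P1) and $\hat c_e\ge c_e$, the prices satisfy
\begin{align}
\Delta_e(\ell)&=c_e(\ell+1)-c_e(\ell)<w_e &&\text{if }\ell<u_e,\label{eq:below}\\
w_e\le\Delta_e(\ell)&\le w_e+c_e(\ell+1)-c_e(\ell) &&\text{if }\ell\ge u_e.\label{eq:above}
\end{align}
The next two lemmas hold for any such $u$, $w$, and $\eps$, and for any PNE $(p_1,\dots,p_n)$. Recall that $\delta=|n-\hat n|$.

\begin{lemma}\label{lem:respect}
We have $x^i\le u$ for all $i\le\min\{n,\hat n\}$.
\end{lemma}
\begin{proof}
Assume inductively that $x^{i-1}\le u$. Apply Lemma~\ref{lem:exchange} to $p_i$ and the nonzero flow $u-x^{i-1}$. This gives a path $q$ with $x^{i-1}_e<u_e$ on $q$ and $x^{i-1}_e=u_e$ on $p_i\setminus q$. If $q\ne p_i$, then $q\setminus p_i$ is nonempty, and \eqref{eq:below}, (P2), and \eqref{eq:above} give
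\[
\sum_{e\in q\setminus p_i}\Delta_e(x^{i-1}_e)
<\sum_{e\in q\setminus p_i}w_e
=\sum_{e\in p_i\setminus q}w_e
\le\sum_{e\in p_i\setminus q}\Delta_e(x^{i-1}_e).
\]
Player $i$ would then prefer $q$. Hence $p_i=q$, and $x^i\le u$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $a$ be a flow of value $n$. If $a\le u$, the PNE costs at most $\min\{\delta+1,n\}\,c(a)$. If $a\ge u$, it costs at most $c(u)+\delta\,(c(a)+\eps)$.
\end{lemma}
\begin{proof}
Write $a=q_1+\dots+q_n$ by applying Corollary~\ref{cor:align} to the equilibrium paths. Player $i$ could switch to $q_i$, so
\begin{equation}\label{eq:nash}
\xi_i\le\sum_{e\in q_i}\Delta_e(x^{i-1}_e).
\end{equation}

\medskip\noindent\textbf{Overprediction case: $a\le u$.}
Sum \eqref{eq:nash} over all players, and fix an edge $e$ with $a_e>0$. It contributes $a_e\le n$ terms, one for each $i$ with $e\in q_i$. By (b) and \eqref{eq:below}, each term is at most $c_e(a_e)$. It remains to show that their sum is also at most $(\delta+1)\,c_e(a_e)$.

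Let $j$ be the last index with $e\in q_j$. By (a), each of the $x^j_e$ players $i\le j$ with $e\in p_i$ contributes a term. These terms telescope to $c_e(x^j_e)\le c_e(a_e)$, and $a_e-x^j_e$ terms are left. To count them, consider the flow
\[
b=x^j+q_{j+1}+\dots+q_n .
\]
It has value $n$, and $b\le u$ by (c) and Lemma~\ref{lem:respect}. Thus $u-b$ is a flow of value $\delta$. The choice of $j$ gives $b_e=x^j_e$, so $a_e-x^j_e\le u_e-b_e\le\delta$, as required.

\medskip\noindent\textbf{Underprediction case: $a\ge u$.}
By Lemma~\ref{lem:respect} we have $x^{\hat n}\le u$. These flows have the same value, so they are equal, and the first $\hat n$ players pay $c(u)$ in total. For each of the other $\delta$ players, (b) gives $u_e\le x^{i-1}_e<a_e$ on $q_i$. By \eqref{eq:nash}, \eqref{eq:above}, and (P2),
\[
\xi_i\le\sum_{e\in q_i}\big(w_e+c_e(a_e)-c_e(u_e)\big)\le W+c(a)-c(u)\le c(a)+\eps.\qedhere
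\]
\end{proof}

We now fix the parameters. Take $u$ from Lemma~\ref{lem:thresholds} with $k=\hat n$, and $w$ from Lemma~\ref{lem:penalties} with $\eps=\OPT(\hat n)$. In the degenerate case $\OPT(\hat n)=0$, use $\hat c=c$ instead.

\begin{theorem}\label{thm:sp}
On every series-parallel network with non-decreasing cost functions, this mechanism is stable and has PoA at most $\min\{4(\delta+1),\,4n\}$. If $\delta=0$, its PoA is at most $2$.
\end{theorem}
\begin{proof}
The mechanism is an ordered protocol, so it is stable. Suppose that $\OPT(\hat n)>0$. If $n<\hat n$, apply Lemma~\ref{lem:compare} to the flow $a$ of Lemma~\ref{lem:thresholds}. If $n\ge\hat n$, then \eqref{eq:extend} gives a flow $a\ge u$ of value $n$ with $c(a)\le3\OPT(n)$. By Lemma~\ref{lem:compare}, every PNE costs at most $(2+4\delta)\OPT(n)$. This suffices, because $\hat n\ge1$ implies $\delta+1\le n$.

If $\OPT(\hat n)=0$, apply Corollary~\ref{cor:align}(b) to $p_1,\dots,p_i$ and an optimal flow of value $i$. The deviation $q_i$ shows that $\xi_i\le\OPT(i)$. So at most $\min\{\delta,n\}$ players pay anything, and each pays at most $\OPT(n)$.
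\end{proof}

\paragraph{The Original Parameters.}
Lemma~\ref{lem:compare} gives the bound $\min\{4(\delta+1),4n\}$ for GKST's own parameters too. They scale the costs so that $\OPT(1)=1$, and they fix an optimal flow $o^k$ of value $n_k=\max\{m:\OPT(m)<2^k\}$. Their online algorithm routes each player on a path whose current loads are all strictly below $o^k$, with $k$ as small as possible. This produces flows $A(1)\le A(2)\le\cdots$, and they set $u=A(\hat n)$. By Corollary~\ref{cor:align}(b), such a path exists for player $i$ whenever $i\le n_k$. If $k$ is least with $n\le n_k$, it follows that $A(n)\le\max\{o^1,\dots,o^k\}$, so
\[
c(A(n))\le2+4+\dots+2^k\le4\OPT(n)-2.
\]
Now apply Lemma~\ref{lem:compare} with $a=A(n)$ and any $0<\eps\le2$. Their penalties start from $c(u)+\eps$, are copied across parallel compositions, and are split in proportion to cost across series compositions. Both operations keep path totals equal and keep the penalty of each part above its cost, so (P1) and (P2) hold.\footnote{If a part of a series composition has cost zero under $u$, the proportional rule returns $0$ or $0/0$ and needs adjusting. Lemma~\ref{lem:penalties} can be used in that case.}

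\section{Multicast Games with Constant Cost Functions}\label{sec:mc}
Now $G$ is any connected graph, the terminals may differ, and each edge has a fixed cost that is incurred if it is used. Let $d$ be the shortest-path distance, $R$ the set of terminals, and $\OPT$ the cost of a minimum Steiner tree on $R\cup\{s\}$. The prediction is a set $H\subseteq V$. An \emph{assignment} is any map $\eta$ from a set $R'\subseteq R$ onto a set $H'\subseteq H$. Its error is the pair
\[
D=\sum_{t\in R'}d(t,\eta(t)),\qquad \delta=|R\setminus R'|+|H\setminus H'|.
\]

\subsection{The Largest Payments under Any Order}
Fix a PNE of an ordered protocol with $\hat c=c$, and add a dummy player $0$ with $t_0=s$. Player $j$ can use the path of any earlier player for free, so
\begin{equation}\label{eq:greedy}
\xi_j\le d(t_i,t_j)\qquad\text{for }0\le i<j.
\end{equation}
Let $y_1\ge y_2\ge\cdots$ be the payments in sorted order, padded with zeros, and let $Y(k)=y_1+\dots+y_k$.

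\begin{lemma}\label{lem:top}
We have $Y(k)\le\OPT\log_2(k+1)$ for $k\ge0$, and $Y(k)\le2y_1+\OPT\log_2(k/2)$ for $k\ge2$.
\end{lemma}
\begin{proof}
Regard the padding as extra players at $s$ who come last, and let $k\ge1$. By doubling the optimal tree and shortcutting, arrange player $0$ and the $k$ highest payers on a cycle of length at most $2\OPT$. By \eqref{eq:greedy}, each of its $k+1$ links is at least as long as the payment of its later endpoint. Every player lies on two links, so $2\OPT$ is at least the sum of the last $k+1$ entries of $y_1,y_1,\dots,y_k,y_k$. Equivalently,
\[
Y(k)\le\OPT+\tfrac12\Big(Y\big(\lfloor k/2\rfloor\big)+Y\big(\lfloor(k-1)/2\rfloor\big)\Big).
\]
The two arguments on the right sum to $k-1$, so the first bound follows by induction and concavity of the logarithm.

The second bound is trivial for $k=2$. For $k=3$ the recurrence reads $y_2+y_3\le\OPT$, so $y_3\le\OPT/2\le\OPT\log_2(3/2)$. For $k\ge4$, use $Y(k)\le\OPT+Y(\lfloor k/2\rfloor)$ and induction.
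\end{proof}

\subsection{Cost-Sharing Mechanism with Predicted Terminals}

\paragraph{Cost-Sharing Mechanism.}
We use GKST's mechanism. Let $T$ be a minimum spanning tree of $H\cup\{s\}$ under $d$, and list its points in the order in which a depth-first search from $s$ first visits them. Attach every vertex of $G$ to a nearest point of $H\cup\{s\}$, and let $h_i$ be the point to which $t_i$ is attached. Use the ordered protocol with $\hat c=c$ that ranks the players by the position of $h_i$ in the list, breaking ties in a fixed way.

\begin{theorem}\label{thm:mc}
This mechanism is stable and, for every assignment with error $(D,\delta)$, has PoA at most
\[
\min\Big\{4+\frac{6D}{\OPT}+\log_2\max\{\delta,1\},\ \log_2(n+1)\Big\}.
\]
\end{theorem}
\begin{proof}
Ordered protocols are stable, and Lemma~\ref{lem:top} with $k=n$ gives the second bound. By \eqref{eq:greedy}, a player who shares her terminal with an earlier player pays nothing. For the first bound we omit such players, which preserves \eqref{eq:greedy} and the sequence $(y_j)$.

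Fix $\tau\ge0$ and let $\bar d=\min\{d,\tau\}$, which satisfies the triangle inequality. A spanning tree is minimum exactly when no non-tree edge is shorter than an edge on the tree path between its ends. Truncation preserves this condition, so $T$ is also a minimum spanning tree under $\bar d$.

In the optimal Steiner tree, the path from $s$ to the highest payer has length at least $y_1$, by \eqref{eq:greedy}. Walk through that tree using this path once and every other edge twice, and add a round trip from each $t\in R'$ to $\eta(t)$. Shortcut the walk to a path on $H'\cup\{s\}$, and append the remaining points of $H$ at $\bar d$-cost at most $\tau$ each. The result spans $H\cup\{s\}$, so
\[
\bar d(T)\le2\OPT-y_1+2D+\tau\,|H\setminus H'|.
\]
Since $h_i$ is a nearest point to $t_i$, we also have
\[
\sum_i\bar d(t_i,h_i)\le D+\tau\,|R\setminus R'|.
\]
The points $h_0=s,h_1,h_2,\dots$ follow a depth-first tour of $T$, so $\sum_i\bar d(h_{i-1},h_i)\le2\bar d(T)$. Now apply \eqref{eq:greedy} and the triangle inequality along $t_{i-1},h_{i-1},h_i,t_i$:
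\begin{equation}\label{eq:trunc}
\sum_i\min\{\xi_i,\tau\}\le\sum_i\bar d(t_{i-1},t_i)
\le2\sum_i\bar d(t_i,h_i)+2\bar d(T)
\le4\OPT+6D-2y_1+2\delta\tau .
\end{equation}
If $\delta=0$, take $\tau=y_1$ and we are done. Otherwise take $\tau=y_{2\delta}$. The left side of \eqref{eq:trunc} then equals $\sum_i\xi_i-Y(2\delta)+2\delta\tau$, so Lemma~\ref{lem:top} gives
\[
\sum_i\xi_i\le4\OPT+6D+Y(2\delta)-2y_1\le4\OPT+6D+\OPT\log_2\delta.\qedhere
\]
\end{proof}

The same calculation, with $h_i$ the terminal predicted for player $i$ and $\delta=0$, covers GKST's warm-up mechanism for a known set of players (their Theorem~9).

\section{Conclusion and Future Directions}
Apart from acyclicity, the series-parallel bound needs only the exchange property of Lemma~\ref{lem:exchange}. The multicast bound tolerates outliers because one spanning tree is minimum for every truncation of the metric, so the truncation level can be chosen in the analysis.

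The first of these observations locates the obstacle to GKST's question about more general networks. In the Braess network, let $p$ be the path $s\to v\to v'\to t$, and let $r$ be the sum of $s\to v\to t$ and $s\to v'\to t$. No path of $r$ contains both the first and the last edge of $p$, so Lemma~\ref{lem:exchange} fails. The penalties of Lemma~\ref{lem:penalties} still exist in every acyclic network. It would be interesting to know whether a weaker exchange property, perhaps with a different sharing rule, gives comparable bounds there.

\begin{thebibliography}{99}

\bibitem[Azar et~al.(2022)]{APT22}
Y.~Azar, D.~Panigrahi, and N.~Touitou.
Online graph algorithms with predictions.
In \emph{SODA}, 2022. arXiv:2112.11831.

\bibitem[Bein et~al.(1985)]{BBT85}
W.~W. Bein, P.~Brucker, and A.~Tamir.
Minimum cost flow algorithms for series-parallel networks.
\emph{Discrete Applied Mathematics}, 10:117--124, 1985.

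\bibitem[Christodoulou and Sgouritsa(2016)]{CS16}
G.~Christodoulou and A.~Sgouritsa.
Designing networks with good equilibria under uncertainty.
In \emph{SODA}, 2016.

\bibitem[Christodoulou et~al.(2017)]{CGS17}
G.~Christodoulou, V.~Gkatzelis, and A.~Sgouritsa.
Cost-sharing methods for scheduling games under uncertainty.
In \emph{EC}, 2017.

\bibitem[Christodoulou et~al.(2020)]{CGLS20}
G.~Christodoulou, V.~Gkatzelis, M.~Latifian, and A.~Sgouritsa.
Resource-aware protocols for network cost-sharing games.
In \emph{EC}, 2020. arXiv:2007.03751.

\bibitem[Christodoulou et~al.(2025)]{CCSV25}
G.~Christodoulou, V.~Christoforidis, A.~Sgouritsa, and I.~Vlachos.
Improving the price of anarchy via predictions in parallel-link networks.
Preprint, 2025.

\bibitem[Christodoulou et~al.(2026)]{CCSV26}
G.~Christodoulou, V.~Christoforidis, A.~Sgouritsa, and I.~Vlachos.
Learning-augmented coordination mechanisms.
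arXiv:2610.36508, 2026.

\bibitem[Feldman and Geri(2014)]{FG14}
M.~Feldman and O.~Geri.
Do capacity constraints constrain coalitions?
arXiv:1411.5712, 2014.

\bibitem[Feldman and Ron(2015)]{FR15}
M.~Feldman and T.~Ron.
Capacitated network design games.
\emph{Theory of Computing Systems}, 57, 2015.

\bibitem[Gkatzelis et~al.(2021)]{GPS21}
V.~Gkatzelis, E.~Pountourakis, and A.~Sgouritsa.
Resource-aware cost-sharing mechanisms with priors.
In \emph{EC}, 2021. arXiv:2106.01588.

\bibitem[Gkatzelis et~al.(2022)]{GKST22}
V.~Gkatzelis, K.~Kollias, A.~Sgouritsa, and X.~Tan.
Improved price of anarchy via predictions.
In \emph{EC}, 2022. Statement numbers refer to arXiv:2205.04252.

\bibitem[Hoffman(1988)]{H88}
A.~J. Hoffman.
On greedy algorithms for series parallel graphs.
\emph{Mathematical Programming}, 40:197--204, 1988.

\bibitem[Imase and Waxman(1991)]{IW91}
M.~Imase and B.~M. Waxman.
Dynamic Steiner tree problem.
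\emph{SIAM Journal on Discrete Mathematics}, 4(3):369--384, 1991.

\bibitem[Rosenkrantz et~al.(1977)]{RSL77}
D.~J. Rosenkrantz, R.~E. Stearns, and P.~M. Lewis~II.
An analysis of several heuristics for the traveling salesman problem.
\emph{SIAM Journal on Computing}, 6(3):563--581, 1977.

\bibitem[Roughgarden(2015)]{R15}
T.~Roughgarden.
Intrinsic robustness of the price of anarchy.
\emph{Journal of the ACM}, 62(5), 2015.

\end{thebibliography}
\end{document}
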